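\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}

\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}
\def\ir{{\rm i}}
\def\norma#1{\left\|#1\right\|}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

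\title{Non-reducibility of the Schr\"odinger equation with time periodic
unbounded perturbations for generic frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation on $\R^d$ with a confining polynomial
potential of degree $2l\geq4$, whose strength is modulated by a nonconstant
positive trigonometric polynomial. We prove that, whatever the size of the
modulation, for a dense $G_\delta$ set of frequencies the Floquet operator has
no eigenvalues and every nonzero solution has unbounded Sobolev norms. In
dimension one the spectrum is purely singular continuous. Consequently, the sets
of frequencies for which KAM theory gives reducibility of such equations are
nowhere dense. The proof rests on analytic continuation in the frequency and in
time.
\end{abstract}

\section{Introduction}

This paper is about the long time behaviour of the solutions of
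\begin{align}
\label{schro}
&\ir\dot\psi=H(\omega t)\psi\ ,\quad x\in\R^d\ ,\\
\label{H}
&H(\phi):=-\Delta+a(\phi)V(x)+W(x,\phi)\ ,
\end{align}
where $V$ is a confining polynomial of degree $2l\geq4$, $a$ is a positive
trigonometric polynomial and $W$ is a polynomial in $x$ of lower degree. The
simplest example is the quartic oscillator
\begin{equation}
\label{model}
-\partial_{xx}+(1+\epsilon\cos\omega t)\,x^4\ .
\end{equation}
Bambusi \cite{Bam18} proved that, for small $\epsilon$ and for $\omega$ in a
closed set of large measure, \eqref{model} is reducible. The Floquet spectrum is
then pure point and the Sobolev norms are bounded. As in all results of this
kind, the proof discards an open dense set of frequencies. It is natural to ask
whether the discarded frequencies really produce instability. Classical
mechanics suggests that they do not: all the orbits of the classical system
corresponding to \eqref{model} are bounded, for \emph{every} $\omega$
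\cite{DZ87,LL91,Lev91}.

We show that the quantum system behaves in the opposite way. For \emph{every}
nonconstant $a$, in every dimension and without smallness assumptions, there is
a dense $G_\delta$ set of frequencies for which the Floquet operator has no
eigenvalue. For these frequencies the time average of the energy of every
nonzero solution tends to infinity. If $d=1$ the Floquet spectrum is purely
singular continuous. We also obtain unboundedness of all nonzero solutions for
generic frequency vectors when the time dependence is quasiperiodic.

Our result has two limitations. The coefficient of the terms of highest degree
has to depend on time, so the oscillator $-\partial_{xx}+x^4+\epsilon
x\cos\omega t$ is not covered (the first half of the proof does apply to it).
Furthermore we get no rate of growth.

The stability of periodically forced oscillators has been studied at least since
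\cite{EV83}. For systems with increasing gaps, absence of absolutely continuous
spectrum goes back to \cite{How89}, and bounds of order $t^\varepsilon$ on the
Sobolev norms were obtained in \cite{Nen97,MR17,BGMR21}. Pure point spectrum for
most frequencies was proved in \cite{DS96} for bounded perturbations and in
\cite{BG01,LY10,Bam18,Bam17} for unbounded ones.

Much less is known about instability. The examples of \cite{GY00,Del14,Mas22}
exploit the exact resonances of the harmonic oscillator, and in \cite{Bou99} a
potential on the circle is built in order to produce growth. For anharmonic
oscillators, Haus and Maspero \cite{HM20} constructed a forcing which gives
growth over a long but finite semiclassical time. We are not aware of a
published example of an anharmonic oscillator with a smooth time periodic
potential having an unbounded solution. Continuous spectrum for generic
parameters is known for the kicked rotor \cite{CG84}, and for rank one
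perturbations \cite{Gor94,DMS94}; see also \cite{Sim95}. In \cite{CG84} it comes
from a dense set of frequencies with absolutely continuous spectrum, and for
\eqref{model} there are no such frequencies.

The mechanism at work here is the one described heuristically by Hone,
Ketzmerick and Kohn \cite{HKK97}, who took the amplitude as the parameter. A
quasienergy crosses a dense set of quasienergies of highly excited states, and
at each \emph{avoided} crossing the two states mix. Their argument rests on the
unproved assumption that avoided crossings are dense. For a given equation this
is the whole difficulty, since the gaps are extremely small and one has no free
parameter to adjust in order to open them.

Our proof computes no gap. It has two steps. First we prove a general
alternative: if there are eigenvalues for a nonmeager set of frequencies, then
some Floquet solution depends \emph{analytically} on the frequency, in a complex
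neighbourhood of a real point. Then we show that this is impossible for
\eqref{H}. A Floquet solution is analytic in a complex strip of times, whose
width is determined by the complex zeros of $a$. If it is also analytic in the
frequency, a Hartogs type argument continues it through the boundary of the
strip, on both sides of a zero. One can then reach the zero from two different
sheets. The limit is a function which decays too fast in too wide a sector, and
so it vanishes. Complex dilations were combined with a theorem of Carlson type
in \cite{Sim74}, in order to exclude positive eigenvalues. Continuation to
complex times and the Phragm\'en--Lindel\"of theorem were used in \cite{CLS08}
in order to exclude Floquet bound states in an ionization model.

\vskip10pt
The results are stated in Sect.~\ref{main}. Sect.~\ref{freq} contains the proof
of the general alternative. In Sect.~\ref{time} we continue the solutions to
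complex times, and in Sect.~\ref{zero} we study them near a zero of $a$. The
dynamical consequences are drawn in Sect.~\ref{end}. Three lemmas of function
theory are collected in the appendix.

\section{Statement of the Main Result}\label{main}

Fix integers $d\geq1$ and $l\geq2$, and let $\T:=\R/2\pi\Z$. Put
$H_0:=1-\Delta+|x|^{2l}$ and, for $s\geq0$, $\cH^s:=D(H_0^{s/2})$, with norm
$\norma{\cdot}_s$. The space $\cH^{-s}$ is the dual of $\cH^s$. We set
$\norma\psi_s=\infty$ if $\psi\notin\cH^s$. We make the following assumptions.

\begin{itemize}
\item[(A1)] $V$ is a real polynomial of degree $2l$, whose homogeneous part
$V_{2l}$ of degree $2l$ is positive on $\R^d\setminus\{0\}$.
\item[(A2)] $a$ is a nonconstant trigonometric polynomial, positive on $\T$.
\item[(A3)] $W$ is a polynomial in $x$ whose coefficients are real trigonometric
polynomials, and
\begin{equation}
\label{beta}
\deg_xW<\beta_m:=2+\frac{4(l-1)}{m+2}\ ,
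\end{equation}
where $m$ is the largest multiplicity of the complex zeros of $a$.
\end{itemize}

\begin{remark}
Condition \eqref{beta} always holds if $\deg_xW\leq2$. If the zeros of $a$ are
simple, it reads $\deg_xW<(4l+2)/3$. This allows $\deg_xW=l+1$, and for $l=2$ it
allows all the terms of degree less than four.
\end{remark}

The operators $H(\phi)$ are selfadjoint on $\cH^2$, and \eqref{schro} has a
unitary propagator $\cU_\omega(t)$, with $\cU_\omega(0)=1$. The Floquet operator
is $\cF_\omega:=\cU_\omega(2\pi/\omega)$. Our main result is the following.

\begin{theorem}
\label{m.1}
Assume {\rm (A1)--(A3)}. There exists a dense $G_\delta$ set
$\Omega_*\subset(0,\infty)$ such that, for every $\omega\in\Omega_*$:
\begin{itemize}
\item[1.] $\cF_\omega$ has no eigenvalues; in particular \eqref{schro} is not
reducible to a diagonal time independent system;
\item[2.] for every $\psi_0\in L^2\setminus\{0\}$ and every $s>0$,
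$$
\lim_{T\to\infty}\frac1T\int_0^T\norma{\cU_\omega(t)\psi_0}_s\,dt=\infty\ ;
$$
\item[3.] if $d=1$, the spectrum of $\cF_\omega$ is purely singular continuous.
\end{itemize}
\end{theorem}

The quasiperiodic case is a consequence of the periodic one.

\begin{theorem}
\label{m.2}
Assume {\rm (A1)}. Let $a$ be a nonconstant positive trigonometric polynomial on
$\T^n$. Let $W$ have degree at most $2$ in $x$, its coefficients being real
trigonometric polynomials on $\T^n$. There exists a dense $G_\delta$ set of
vectors $\omega\in\R^n$ for which every nonzero solution of \eqref{schro}
fulfills $\limsup_{t\to\infty}\norma{\psi(t)}_s=\infty$ for all $s>0$.
\end{theorem}

\begin{example}
(Optimality of the reducibility theorem) Let $d=1$, $V=x^{2l}$,
$a=1+\epsilon f$ and $W=0$, with $f$ a nonconstant real trigonometric polynomial
on $\T^n$. By Theorem 2.12 of \cite{Bam18}, for small $\epsilon$ the system is
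reducible, with bounded Sobolev norms, for $\omega$ in a closed set
$\Omega(\epsilon)\subset[1,2]^n$ whose measure tends to $1$ as $\epsilon\to0$.
Theorem \ref{m.2} shows that any such set is nowhere dense, for every
$\epsilon\neq0$.
\end{example}

\begin{example}
(Duffing oscillators) Theorem \ref{m.1} applies to
$$
-\partial_{xx}+(1+\epsilon\cos\omega t)x^4+f_3(\omega t)x^3+f_2(\omega t)x^2
+f_1(\omega t)x
$$
for all $0<|\epsilon|<1$ and all real trigonometric polynomials $f_j$. It also
applies to any finite number of coupled oscillators, for instance with
$V=\sum_jx_j^4+\sum_{i<j}(x_i-x_j)^4$.
\end{example}

\begin{remark}
The assumption $l\geq2$ cannot be dropped. The harmonic oscillator
$-\partial_{xx}+(1+\epsilon\cos\omega t)x^2$ has pure point Floquet spectrum on
the open stability zones of the Mathieu equation.
\end{remark}

In order to state the two steps of the proof, put $\tau:=1/\omega$ and
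$L:=-\ir\partial_\phi$. The function $e^{-\ir\kappa\omega t}u(\omega t)$, with
$u$ periodic, solves \eqref{schro} if and only if $(L+\tau H)u=\kappa u$. We
denote by $A(\tau)$ the operator $L+\tau H$ in $\cK:=L^2(\T;L^2)$; its domain is
described in Subsection \ref{complexfreq}.

\begin{definition}
An analytic branch is a pair of holomorphic maps $\kappa:D\to\C$ and
$u:D\to\cK\setminus\{0\}$, where $D\subset\{\Re\tau>0\}$ is a disc centred on
the real axis, such that $A(\tau)u(\tau)=\kappa(\tau)u(\tau)$ for all
$\tau\in D\setminus\R$.
\end{definition}

\begin{theorem}
\label{alt}
Let $H(\phi)\geq1$, $\phi\in\T$, be any family of selfadjoint operators with
domain $\cH^2$, smooth in $\phi$ as a map with values in $B(\cH^2;L^2)$. If
$\cF_\omega$ has an eigenvalue for a nonmeager set of $\omega>0$, then there
exists an analytic branch.
\end{theorem}

\begin{theorem}
\label{nobranch}
Under {\rm (A1)--(A3)} there is no analytic branch.
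\end{theorem}

Adding a constant to $W$ only changes the solutions by a phase, so from now on
we assume $H(\phi)\geq1$.

\section{Analytic dependence on the frequency}\label{freq}

Here we prove Theorem \ref{alt}. We write $\tau=\sigma+\ir\eta$ with $\sigma$,
$\eta$ real. Eigenvalues are counted with algebraic multiplicity.

\subsection{Complex frequencies}\label{complexfreq}

Let $\cK^{\pm1}:=L^2(\T;\cH^{\pm1})$ and $\cW:=\{u\in\cK^1:Lu\in\cK^{-1}\}$. The
operator $L$ is symmetric on $\cW$ and, by the Aubin--Lions lemma, $\cW$ is
compactly embedded in $\cK$. Put
$$
h(u,u'):=\int_\T\langle H(\phi)u,u'\rangle\,d\phi\ ,\qquad h(u):=h(u,u)\ .
$$
Then $h^{1/2}$ is an equivalent norm on $\cK^1$. We need four standard facts.

\begin{itemize}
\item[(F1)] For real $\sigma$, the operator $L+\sigma H$ is essentially
selfadjoint on $C^1(\T;L^2)\cap C(\T;\cH^2)$, and $A(\sigma)$ is its closure. If
$\sigma>0$, $A(\sigma)$ has an eigenvalue if and only if $\cF_{1/\sigma}$ has
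one \cite{How74,Yaj77}.
\item[(F2)] For $\eta\neq0$, $L+\tau H:\cW\to\cK^{-1}$ is an isomorphism, since
inverting it amounts to solving the periodic problem for a coercive parabolic
equation \cite[Ch.~3]{LM72}. Its restriction $A(\tau)$ to the preimage of $\cK$
is a holomorphic family with compact resolvent, $A(\tau)^*=A(\bar\tau)$, and
\begin{equation}
\label{imag}
\langle A(\tau)u,u'\rangle-\langle u,A(\tau)u'\rangle=2\ir\eta\,h(u,u')\ .
\end{equation}
If $k$ is an eigenvalue of $A(\tau)$, we call $\Im k/\eta$ its \emph{slope}. It
equals $h(u)$ for any normalized eigenvector $u$.
\item[(F3)] If $\Im\mu<0$ and $\eta\geq0$, then
$\norma{(A(\tau)-\mu)^{-1}}\leq1/|\Im\mu|$. By the common core in (F1), this
resolvent is strongly continuous in $\tau$ on the closed upper half plane.
\item[(F4)] Let $\tau_j\to\sigma\in\R$ and $k_j\to\kappa$. Let $u_j\in\cW$, with
$h(u_j)$ bounded and $(L+\tau_jH-k_j)u_j\to0$ in $\cK^{-1}$. Then $u_j$ is
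bounded in $\cW$. So a subsequence converges, in $\cK$ and weakly in $\cW$, to a
solution $u\in\cW$ of $(L+\sigma H-\kappa)u=0$.
\end{itemize}

\subsection{A curve of real eigenvalues}

Let $\delta_*$ be the absolute constant of Lemma \ref{quantile}. Fix
$0<\delta\leq1/20$ with $7\sqrt\delta\leq\delta_*$.

\begin{lemma}
\label{baire}
There exist a compact interval $I\subset(0,\infty)$, a unit vector $v\in\cK$ and
a continuous nondecreasing function $\kappa:I\to\R$ such that, for all
$\sigma\in I$, the spectral measure of $A(\sigma)$ in the state $v$ gives mass
at least $1-\delta$ to the point $\kappa(\sigma)$.
\end{lemma}
\proof Let $\{v_j\}$ be dense in the unit sphere of $\cK$. Consider the pairs
$(\sigma,\kappa)$, with $|\kappa|\leq N$, such that the spectral measure of
$A(\sigma)$ in the state $v_j$ gives mass at least $1-\delta$ to $\kappa$. By
(F3) the spectral measures are weakly continuous in $\sigma$, so this set is
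closed, and so is its projection on the $\sigma$ axis. As $j$ and $N$ vary, the
projections cover a nonmeager subset of $(0,\infty)$, so one of them contains an
interval $I$. Since $\delta<1/2$, $\kappa(\sigma)$ is unique. It is bounded and
has closed graph, hence it is continuous.

For $\eta\geq0$ the operator $C(\tau):=1-2\ir(A(\tau)+\ir)^{-1}$ is a
contraction. The functions $g_j(\tau):=\langle C(\tau)^jv,v\rangle$ fulfill
$|g_j-e^{\ir j\theta}|\leq2\delta$ on $I$, where $\theta=\pi+2\arctan\kappa$.
Lemma \ref{monotone} shows that $\kappa$ is nondecreasing.\qed

\vskip5pt
Extend $\kappa$ continuously to $\R$, by constants outside $I$. Put
$G(\tau,\mu):=\langle(A(\tau)-\mu)^{-1}v,v\rangle$ and
$dP(\xi):=d\xi/\pi(1+\xi^2)$. On $I$ the function $G$ differs from
$(\kappa(\sigma)-\mu)^{-1}$ by at most $2\delta/|\Im\mu|$. By (F3) it is the
Poisson integral of its boundary values. Therefore, if $\sigma$ is in a compact
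subset of the interior of $I$ and $\eta>0$ is small enough,
\begin{equation}
\label{poisson}
\left|G(\sigma+\ir\eta,\mu)-\int\frac{dP(\xi)}{\kappa(\sigma+\eta\xi)-\mu}\right|
\leq\frac{3\delta}{|\Im\mu|}\qquad\forall\ \Im\mu<0\ .
\end{equation}

Define $N_\sigma:=\{u\in\cW:(L+\sigma H-\kappa(\sigma))u=0\}$. We say that an
interior point $\sigma$ of $I$ is \emph{good} if $\kappa$ is differentiable at
$\sigma$ and $h(u)=\kappa'(\sigma)\norma u^2$ for all $u\in N_\sigma$. In that
case $N_\sigma$ has finite dimension, by (F4).

\begin{lemma}
\label{good}
Almost every $\sigma\in I$ is good. If $\sigma$ is good, then
${\rm dist}(v,N_\sigma)^2\leq3\delta$. Furthermore, as $\eta\to0^+$ and
uniformly for $\zeta$ in compact subsets of the upper half plane,
$A(\sigma+\eta\zeta)$ has $\dim N_\sigma$ eigenvalues of the form
$\kappa(\sigma)+\eta(\zeta\kappa'(\sigma)+o(1))$.
\end{lemma}
\proof If $u\in N_\sigma$ and $u'\in N_{\sigma'}$, the symmetry of $L$ gives
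$$
(\kappa(\sigma')-\kappa(\sigma))\langle u,u'\rangle=(\sigma'-\sigma)h(u,u')\ .
$$
Suppose that at uncountably many points of differentiability there is a unit
vector $u_\sigma\in N_\sigma$ with $h(u_\sigma)\neq\kappa'(\sigma)$. Since
$\R\times\cK^1$ is separable, one of the pairs $(\sigma,u_\sigma)$ is a limit of
other ones, and the identity above gives a contradiction. A monotone function is
differentiable almost everywhere, so the first claim follows.

Let $\sigma$ be good, and let $P_\sigma$ be the orthogonal projector on
$N_\sigma$. We show that, for $\Im\mu<0$,
\begin{equation}
\label{blow}
\eta\left(A(\sigma+\eta\zeta)-\kappa(\sigma)-\eta\mu\right)^{-1}\to
\frac{P_\sigma}{\zeta\kappa'(\sigma)-\mu}\quad\hbox{in norm.}
\end{equation}
Take $\eta_j\to0$, $\zeta_j\to\zeta$ and $f_j\rightharpoonup f$. Let $u_j$ be the
left hand side applied to $f_j$. By \eqref{imag}, $h(u_j)$ is bounded. By (F4),
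every subsequence has a further subsequence converging to some $u\in N_\sigma$.
Testing the equation for $u_j$ against $u'\in N_\sigma$ we get
$\zeta h(u,u')-\mu\langle u,u'\rangle=\langle f,u'\rangle$. Thus $u_j$ converges
in norm to $(\zeta\kappa'-\mu)^{-1}P_\sigma f$. Since $P_\sigma$ is compact, this
proves \eqref{blow}, and with it the statement on the eigenvalues.

Finally, multiply \eqref{poisson} by $\eta$, take
$\mu=\kappa(\sigma)-\ir\eta q$ with $q>0$, and let $\eta\to0$. We obtain
$(1-\norma{P_\sigma v}^2)/(\kappa'+q)\leq3\delta/q$. Now let $q\to\infty$.\qed

\vskip5pt
For integers $p,E_0,n$, let $S_{p,E_0,n}$ be the set of the $\sigma'\in I$ with
the following property: for every $\tau$ in the cone
$$
\Gamma(\sigma'):=\{\sigma+\ir\eta\ :\ 0<\eta\leq1/n\ ,\ |\sigma-\sigma'|\leq10\eta\}\ ,
$$
the operator $A(\tau)$ has at least $p$ eigenvalues $k$ of slope at most $E_0$
with $|k-\kappa(\sigma')|\leq12E_0\eta$. These sets are closed. By Lemma
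\ref{good}, every good $\sigma'$ belongs to one of them with
$p=\dim N_{\sigma'}\geq1$. Hence we can fix $S=S_{p,E_0,n}$ and a good point
$\sigma_*$ which is a density point of $S$ and fulfills $\dim N_{\sigma_*}=p$.
We put
$$
N_*:=N_{\sigma_*}\ ,\qquad\kappa_*:=\kappa(\sigma_*)\ ,\qquad E:=8E_0\ .
$$

\begin{lemma}
\label{count}
There exists $r>0$ such that the following holds for $|\tau-\sigma_*|<r$.
\begin{itemize}
\item[(i)] If $\eta\neq0$, then $A(\tau)$ has at most $p$ eigenvalues with
$|k-\kappa_*|<r$ and slope less than $2E$. If there are $p$ of them, their
spectral subspace is the graph of a map $X(\tau):N_*\to N_*^\perp$ with
$\norma{X(\tau)}\leq\delta$.
\item[(ii)] If $\tau=\sigma$ is good and $\kappa'(\sigma)\leq E$, then
$\dim N_\sigma\leq p$.
\end{itemize}
\end{lemma}
\proof In the spectral subspace of finitely many such eigenvalues take an
orthonormal basis in which $A(\tau)$ is triangular:
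$A(\tau)e_j=k_je_j+\sum_{i<j}b_{ij}e_i$. By \eqref{imag},
\begin{equation}
\label{schur}
h(e_j)=\Im k_j/\eta<2E\ ,\qquad |b_{ij}|=2|\eta|\,|h(e_j,e_i)|\leq4E|\eta|\ .
\end{equation}
By (F4), along any sequence with $r\to0$, the first $p+1$ vectors $e_j$ (or all
of them, if they are fewer) subconverge to orthonormal vectors of $N_*$. This
gives (i). The proof of (ii) is the same.\qed

\subsection{End of the proof of Theorem \ref{alt}}

Let $\cO$ be the set of the nonreal $\tau$, $|\tau-\sigma_*|<r$, for which there
are exactly $p$ eigenvalues as in Lemma \ref{count}(i). By analytic perturbation
theory $\cO$ is open and $X$ is holomorphic on it. So is the matrix
$K(\tau):N_*\to N_*$ defined by $A(\tau)(1+X)=(1+X)K$.

Choose $\sigma_1<\sigma_2$ in $S$, very close to $\sigma_*$, such that
$S':=S\cap[\sigma_1,\sigma_2]$ has positive measure. Put
$$
\ell:=\sigma_2-\sigma_1\ ,\qquad
Q:=\{\sigma+\ir\eta\ :\ \sigma_1\leq\sigma\leq\sigma_2\ ,\ 0<\eta\leq\ell\}\ .
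$$
We may assume that $\ell\leq1/n$ and that on $Q$ one has \eqref{poisson},
$|\tau-\sigma_*|<r$ and $|\kappa(\sigma)-\kappa_*|+2E\ell\leq r/2$.

\vskip5pt\noindent{\it Step 1: the $p$ eigenvalues coincide.}
The region $Q':=\{\tau\in Q:10\eta\geq{\rm dist}(\sigma,S')\}$ is covered by the
cones $\Gamma(\sigma')$, $\sigma'\in S'$. So $Q'\subset\cO$, and on $Q'$ the
slopes are at most $E_0$. Note that $Q'$ contains the vertical sides of $Q$ and
all the points of $Q$ with $\eta\geq\ell/10$. By the definition of $S$ and
\eqref{schur}, on $Q'$ one has
$$
\norma{K-p^{-1}{\rm tr}K}\leq C\eta\ .
$$
The interior of $Q'$ is a Jordan domain with rectifiable boundary, and the
boundary contains $S'$. By the uniqueness theorem of F.~and M.~Riesz and Privalov
\cite[Ch.~10]{Dur70}, $K$ is a multiple of the identity on $Q'$. Hence
$K(\tau)=k(\tau)\mathbf 1$ on the connected component $\cO'$ of $\cO$ which
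contains $Q'$.

\vskip5pt\noindent{\it Step 2: comparison with the real curve.}
Let $\tau\in\cO'\cap Q$. The eigenspace of $k(\tau)$ is the graph of $X(\tau)$,
so its distance from $v$ is at most $\sqrt{3\delta}+\delta\leq2\sqrt\delta$. It
follows that $|G(\tau,\mu)-(k(\tau)-\mu)^{-1}|\leq4\sqrt\delta/|\Im\mu|$. By
\eqref{poisson}, Lemma \ref{quantile} applies to
$Y(\xi)=(\kappa(\sigma+\eta\xi)-\Re k)/\Im k$, and gives
\begin{equation}
\label{linear}
\left|\kappa(\sigma+\eta\xi)-\Re k(\tau)-\xi\,\Im k(\tau)\right|\leq
\tfrac1{10}\Im k(\tau)\ ,\qquad|\xi|\leq4\ .
\end{equation}

\noindent{\it Step 3: the slope stays bounded.}
Let $\eta_0$ be the infimum of the heights above which $Q$ is contained in
$\cO'$ and $\Im k\leq E\eta$. Then $\eta_0\leq\ell/10$. Suppose that $\eta_0>0$.
Above $\eta_0$ we have $|k-\kappa_*|\leq r/2$, by \eqref{linear} with $\xi=0$.
By continuity of the eigenvalues, the segment $Q\cap\{\eta=\eta_0\}$ is also
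contained in $\cO'$, and $\Im k\leq E\eta_0$ on it.

The harmonic function $\Im k-E_0\eta$ is at most $E\eta_0$ on this segment, and
it is nonpositive on the other three sides of $Q\cap\{\eta\geq\eta_0\}$. The
maximum principle gives
$$
\Im k(\sigma+4\ir\eta_0)\leq4E_0\eta_0+E\eta_0=\tfrac32E\eta_0\ .
$$
Now use \eqref{linear} at height $\eta_0$ with $\xi=\pm4$, and at height
$4\eta_0$ with $\xi=\pm1$:
$$
7.8\ \Im k(\sigma+\ir\eta_0)\leq\kappa(\sigma+4\eta_0)-\kappa(\sigma-4\eta_0)
\leq2.2\ \Im k(\sigma+4\ir\eta_0)\ .
$$
Thus the slope is less than $E/2$ on the whole segment. Since $\cO'$ is open,
this contradicts the definition of $\eta_0$. Hence $\eta_0=0$.

\vskip5pt\noindent{\it Step 4: reflection.}
We have $0<\Im k\leq E\eta$ on $Q$. So $k$ extends holomorphically across
$(\sigma_1,\sigma_2)$, with $k(\bar\tau)=\overline{k(\tau)}$. By \eqref{linear},
$k=\kappa$ on this interval, and so $\kappa'\leq E$ there. Since
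$A(\bar\tau)=A(\tau)^*$, the reflected rectangle is also contained in $\cO$, and
there too the graph of $X(\tau)$ is the eigenspace of $k(\tau)$.

Let $\sigma\in(\sigma_1,\sigma_2)$ be good, and let $\eta\to0$ from either side.
By (F4), $X(\sigma+\ir\eta)$ has limit points, and the graph of each of them is a
$p$-dimensional subspace of $N_\sigma$. By Lemma \ref{count}(ii) this graph is
$N_\sigma$. So the bounded holomorphic function $X$ has almost everywhere the
same limit from above and from below. By Morera's theorem it is holomorphic
across $(\sigma_1,\sigma_2)$. For any $u_*\in N_*\setminus\{0\}$, the pair
$k(\tau)$, $u(\tau):=u_*+X(\tau)u_*$ is an analytic branch.\qed

\section{Solutions in complex time}\label{time}

From now on we assume (A1)--(A3).

\subsection{Complex dilations and admissible paths}

Let $\cD:=x\cdot\nabla+d/2$ and $U(\zeta):=e^{\zeta\cD}$. For real $\zeta$, this
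is the unitary dilation $U(\zeta)f=e^{d\zeta/2}f(e^\zeta\,\cdot)$. Let $\Pi_R$ be
the spectral projector of $\ir\cD$ on $[-R,R]$, and let $\cX$ be the completion
of $L^2$ with respect to the seminorms $\norma{\Pi_Rf}$, $R>0$. Then $U(\zeta)$
acts on $\cX$ for all complex $\zeta$, and
$\norma{\Pi_RU(\zeta)f}\leq e^{R|\Im\zeta|}\norma{\Pi_Rf}$. If
$U(\pm\ir\theta)f\in L^2$, then by the spectral theorem $U(z)f$ is a bounded
continuous $L^2$ valued function on $|\Im z|\leq\theta$, holomorphic in the
interior.

Formally, if $\ir\partial_\phi\psi=\tau H(\phi)\psi$, then
$\Psi:=U(\zeta)\psi(\phi)$ fulfills
\begin{align}
\label{system}
&\partial_\phi\Psi=-\ir\tau H(\phi,\zeta)\Psi\ ,\qquad
\partial_\zeta\Psi=\cD\Psi\ ,\\
\nonumber
&H(\phi,\zeta):=-e^{-2\zeta}\Delta+a(\phi)V(e^\zeta x)+W(e^\zeta x,\phi)\ .
\end{align}
We only consider points of $\C^2$ where
$a(\phi)e^{(2l+2)\zeta}\notin(-\infty,0]$. There $H(\phi,\zeta)$ is globally
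elliptic in the sense of \cite{HR82}. Hence any holomorphic $L^2$ valued function
which fulfills \eqref{system} in the sense of distributions is holomorphic with
values in $\cH^2$. We call such a function a \emph{solution}.

\begin{definition}
A path $p(r)=(\phi(r),\zeta(r))$ is admissible if along it
\begin{equation}
\label{adm}
\Re\left(\ir\tau e^{-2\zeta}\dot\phi\right)>0\ ,\qquad
\Re\left(\ir\tau a(\phi)e^{2l\zeta}\dot\phi\right)>0\ .
\end{equation}
\end{definition}

\begin{lemma}
\label{path}
Let $p(r)$, $0\leq r\leq1$, be a real analytic admissible path, and let
$f_0\in L^2$. The problem
\begin{equation}
\label{cauchy}
\dot f=\left(-\ir\tau\dot\phi H(\phi,\zeta)+\dot\zeta\cD\right)f\ ,\qquad f(0)=f_0\ ,
\end{equation}
has a unique solution in $C([0,1];L^2)\cap L^2(0,1;\cH^1)$. For every $r_1>0$
there is a unique germ $\Psi$ of solution of \eqref{system} at $p(r_1)$ such that
$\Psi(p(r))=f(r)$ for $r$ close to $r_1$. In particular, solutions can be
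analytically continued along admissible paths.
\end{lemma}
\proof Since $l>1$, we have
$\norma{|x|f}\norma{\nabla f}\leq\varepsilon\norma f_1^2+C_\varepsilon\norma f^2$.
So \eqref{adm} makes \eqref{cauchy} a coercive parabolic problem. Existence and
uniqueness follow from Lions' theorem \cite[Ch.~3]{LM72}. The solution depends
holomorphically on any parameter on which the coefficients depend
holomorphically.

For $(q,z)\in\C^2$ close to $(r_1,0)$, the path $r\mapsto p(rq)+(0,rz)$ is
admissible. Its endpoint $p(q)+(0,z)$ ranges over a neighbourhood of $p(r_1)$,
and $(q,z)$ are local coordinates there, because $\dot\phi\neq0$. Let $\Psi$ be
the value at the endpoint of the solution with datum $f_0$. It is holomorphic.
For real $(q,z)$ it equals $U(z)f(q)$, by uniqueness. So \eqref{system} holds at
the real points, and hence everywhere. Any germ as in the statement takes the
same values at the real points, which gives uniqueness.\qed

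\subsection{Reparametrization of time}

For real $\phi$ put
\begin{equation}
\label{newtime}
y:=\int_0^\phi a^{1/(l+1)}\ ,\qquad\zeta:=-\frac{\log a(\phi)}{2l+2}\ ,\qquad
\hbox{so that}\quad\frac{d\phi}{dy}=e^{2\zeta}\ .
\end{equation}
We regard $\phi$ and $\zeta$ as functions of $y$ and continue them analytically.
If $Y$ is the value of $y$ at $\phi=2\pi$, then $\phi(y+Y)=\phi(y)+2\pi$ and
$\zeta(y+Y)=\zeta(y)$. On the curve $(\phi(y),\zeta(y))$ the system
\eqref{system} reduces to
\begin{equation}
\label{reduced}
\partial_yv=\left(-\ir\tau e^{2\zeta}H(\phi,\zeta)+\zeta'\cD\right)v\ .
\end{equation}
Here $e^{2\zeta}H(\phi,\zeta)$ is $-\Delta+V_{2l}$ plus a polynomial of degree
less than $2l$. A path in this curve is admissible if and only if
$\Re(\ir\tau\dot y)>0$.

\begin{lemma}
\label{extend}
Let $\phi$, $\zeta$ be holomorphic on an open convex set $\cO$.
\begin{itemize}
\item[(i)] A holomorphic solution $v$ of \eqref{reduced} defined near
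$y_1\in\cO$ extends to $\{y\in\cO:\Re(\ir\tau(y-y_1))>0\}$.
\item[(ii)] If $v$ is a holomorphic solution on $\cO$, then $U(z)v(y)$ is a
solution of \eqref{system}, at the point $(\phi(y),\zeta(y)+z)$, for all
$y\in\cO$ and $|\Im z|<\pi/(2l+2)$.
\end{itemize}
\end{lemma}
\proof (i) Solve \eqref{cauchy} along the segment $[y_1,y]$, with datum $v(y_1)$.
The final value is holomorphic in $y$ and coincides with $v(y)$ close to $y_1$.

(ii) In the coordinates $(y,z)$, admissibility means that
$\ir\tau\dot ye^{-2z}$ and $\ir\tau\dot ye^{2lz}$ have positive real part. Choose
$e\in\C$ small, with $\arg(\ir\tau e)=-(l-1)\Im z$. Then the segment from
$(y-e,0)$ to $(y,z)$ is admissible. By Lemma \ref{path}, near $(y-e,0)$ the
function $v$ is the restriction to $z=0$ of a solution $\Psi$, and $\Psi$ can be
continued along the segment. By the second equation in \eqref{system},
$U(-z)\Psi\in\cX$ does not depend on $z$. So it is the analytic continuation of
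$v$, that is, $v$ itself.\qed

\begin{lemma}
\label{strip}
Let $\Sigma=\{|\Im y|<b\}$ be the largest strip on which $\phi$ and $\zeta$ are
holomorphic. Then $b<\infty$. The functions $\phi$, $\zeta$ extend
holomorphically across the line $\Im y=b$, except at a nonempty discrete set of
singular points. As $y$ tends to a singular point $y_0$, $\phi(y)$ tends to a
zero $\phi_0$ of $a$. If $m$ is its multiplicity, then $\phi$ is a holomorphic
function, with nonzero derivative at the origin, of $(y-y_0)^{1/\gamma}$, where
$$
\gamma:=\frac{l+m+1}{l+1}\ .
$$
\end{lemma}
\proof On $\Sigma$ one has $a(\phi)=e^{-(2l+2)\zeta}$, so $\phi$ omits the
infinitely many zeros of $a$. By Picard's theorem $b<\infty$. The metric
$|a|^{1/(l+1)}|d\phi|$ on $\C$ is complete and induces the usual topology, and
$\phi$ is Lipschitz with respect to it. So $\phi$ extends continuously to the
closed strip. Let $y_0$ be a boundary point and $\phi_0:=\phi(y_0)$. Let $m\geq0$
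be the order of $a$ at $\phi_0$. Integrating $dy=e^{-2\zeta}d\phi$ on a half disc
we get $y-y_0=(\phi-\phi_0)^\gamma g(\phi)$, with $g$ holomorphic and nonzero at
$\phi_0$. Inverting this relation gives the local description. It also shows
that the points with $m=0$ are regular and that the other ones are isolated. By
periodicity, by the maximality of $b$ and by the symmetry $y\mapsto\bar y$, there
is at least one singular point on $\Im y=b$.\qed

\subsection{Crossing the boundary of the strip}

The next lemma is the only place where analyticity in the frequency is used.

\begin{lemma}
\label{cross}
Suppose that there is an analytic branch, and let $\tau_0>0$ be the centre of
its disc $D$. Then, for $\tau=\tau_0$, equation \eqref{reduced} has a nonzero
holomorphic solution on $\Sigma$ which extends holomorphically across every
regular point of the line $\Im y=b$.
\end{lemma}
\proof For real $y$ put
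$v(\tau,y):=e^{-\ir\kappa(\tau)\phi(y)}U(\zeta(y))u(\tau,\phi(y))$. This is a
holomorphic function of $\tau\in D$ with values in $L^2_{loc}(\R;L^2)$, and it
does not vanish at $\tau_0$.

Let $\tau$ be nonreal. Then $v$ solves \eqref{reduced}, and one of the two
orientations of the real axis is admissible. By Lemma \ref{path}, $v$ is
holomorphic near $\R$. The half planes $\Re(\ir\tau(y-y_1))>0$, $y_1\in\R$,
exhaust $\C$. So by Lemma \ref{extend}(i) $v$ extends to $\Sigma$. It also
extends across every regular boundary point $y_2$, because arbitrarily close to
$y_2$ there are points $y_1\in\Sigma$ with $\Re(\ir\tau(y_2-y_1))>0$.

We now transfer this information to $\tau_0$. Let $v_j(\tau)$ be the Fourier
coefficients of the $Y$-periodic function $e^{2\pi\ir\kappa y/Y}v$. The functions
$|j|^{-1}\log\norma{v_j(\tau)}$, $j\neq0$, are subharmonic and locally uniformly
bounded above on $D$. For nonreal $\tau$, their upper limit as $|j|\to\infty$ is
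at most $-2\pi b/Y$. The real axis has zero area, so by the submean inequality
and Fatou's lemma the same holds for all $\tau\in D$. By Hartogs' lemma it holds
locally uniformly. Thus $v$ is holomorphic on $D\times\Sigma$, and by continuity
it solves \eqref{reduced} also for real $\tau$.

Let $y_2$ be a regular boundary point and $0<\varepsilon<b$. Let $c_j(\tau)$ be
the Taylor coefficients of $v(\tau,\cdot)$ at $y_2-\ir\varepsilon$. The
subharmonic functions $j^{-1}\log\norma{c_j(\tau)}$ are uniformly bounded above
on a small circle centred at $\tau_0$. At the nonreal points of the circle their
upper limit is \emph{strictly} less than $-\log\varepsilon$. By the submean
inequality and Fatou's lemma this is true also at $\tau_0$. So the radius of
convergence at $\tau_0$ is larger than $\varepsilon$.\qed

\section{The solution near a zero of $a$ (end of the proof of Theorem
\ref{nobranch})}\label{zero}

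Fix $\tau=\tau_0$, the solution $v$ of Lemma \ref{cross} and a singular point
$y_0$. We are going to prove that $v=0$. In this section $m$ is the multiplicity
of the corresponding zero of $a$. Since $\beta_m$ decreases with $m$,
\eqref{beta} still holds.

\subsection{Local coordinates}

Put $\varrho:=\ir\tau(y-y_0)$. The strip corresponds to $|\arg\varrho|<\pi/2$,
and a path is admissible when $\Re\varrho$ increases along it. By Lemma
\ref{cross}, for small $r>0$ the function $v$ is holomorphic near $\ir r$, hence
near $\varrho_1:=\ir r-\varepsilon$ for some $0<\varepsilon<r$. Apply Lemma
\ref{extend}(i), starting from $\varrho_1$, to the two half discs
$\{|\varrho|<2r,\ \Im\varrho>0\}$ and $\{|\varrho|<2r,\ \Re\varrho<0\}$. Then do
the same starting near $-\ir r$. We find that $v$ extends to the region
$$
|\arg\varrho|<3\pi/2\ ,\qquad0<|\varrho|<\varepsilon
$$
of the Riemann surface of the logarithm.

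Define $w:=(\gamma\varrho)^{1/\gamma}$. By Lemma \ref{strip}, $\phi$ and
$\zeta_0:=\zeta+\frac m{2l+2}\log w$ are holomorphic functions of $w$ near $0$.
They fulfill $\ir\tau\,d\phi=e^{2\zeta_0}dw$ and
$a(\phi)=w^me^{-(2l+2)\zeta_0}$. Put
$$
\psi(w):=U\Big(\frac m{2l+2}\log w\Big)v\in\cX\ ,\qquad\Psi(w,z):=U(z)\psi(w)\ ,
$$
and write
$$
\vartheta:=\arg w\ ,\qquad\theta:=\Im z\ ,\qquad\alpha:=\frac{\pi}{2(l+m+1)}\ .
$$
By Lemma \ref{extend}(ii) there is $\lambda_0>0$ such that $\Psi$ is holomorphic
with values in $\cH^2$ in the region
\begin{equation}
\label{domain}
0<|w|<2\lambda_0\ ,\qquad|\vartheta|<3(l+1)\alpha\ ,\qquad
|m\vartheta+(2l+2)\theta|<\pi\ .
\end{equation}
There it fulfills
\begin{equation}
\label{local}
\partial_w\Psi=\left(e^{-2z}\Delta-w^me^{2lz}V_{2l}-\mathcal R+\zeta_0'\cD\right)\Psi\ ,
\qquad\partial_z\Psi=\cD\Psi\ ,
\end{equation}
where $\mathcal R$ is a polynomial in $x$ which, for bounded $z$, satisfies
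$|\mathcal R|\leq C(|w|^m\langle x\rangle^{2l-1}+\langle x\rangle^{\deg W})$.

The natural scale of \eqref{local} is $|w||x|^\nu\sim1$, where
$\nu:=2(l-1)/(m+2)$. We will use the exponents
$$
\rho:=2+\nu=\frac{2(l+m+1)}{m+2}\ ,\qquad\beta:=\beta_m=2+2\nu\ ,\qquad
M:=1+\frac2\nu=\frac{l+m+1}{l-1}\ .
$$

\subsection{Energy estimates}

Consider a piecewise smooth path $(w(\lambda),\ir\theta(\lambda))$ contained in
\eqref{domain}, with $0<\lambda\leq\lambda_0$. It is run with $\lambda$ either
decreasing or increasing, and the dot denotes $\mp d/d\lambda$ accordingly. We
call the path \emph{$c$-admissible} if
\begin{align}
\nonumber
&c\lambda\leq|w|\leq\lambda/c\ ,\qquad|\dot w|\leq1/c\ ,\qquad
|\dot\theta|\leq1/(c\lambda)\ ,\\
\label{cadm}
&\Re(e^{-2\ir\theta}\dot w)\geq c\ ,\qquad
\Re(e^{2\ir l\theta}w^m\dot w)\geq c\lambda^m\ .
\end{align}
We write $\Psi(\lambda)$ for the value of $\Psi$ along the path.

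\begin{lemma}
\label{energy}
For $c$-admissible paths and all small enough $\varepsilon>0$, the following
hold with constants which depend on $c$ and $\varepsilon$ but not on the path.
\begin{itemize}
\item[(a)] If $\theta$ is constant and $\lambda$ decreases from $\lambda_0$ to
$\lambda_1\leq\lambda_0/2$, then
$$
\|e^{\varepsilon|x|^\rho}\Psi(\lambda_1)\|^2+
\int_{\lambda_1}^{\lambda_0/2}\norma{\nabla\Psi}^2d\lambda\leq C\norma{\Psi(\lambda_0)}^2\ .
$$
\item[(b)] If $\theta$ is constant, $\lambda$ increases from $0$, and
$\|e^{\varepsilon|x|^\rho}\Psi(\lambda)\|\to0$ as $\lambda\to0$, then $\Psi=0$
along the path.
\item[(c)] If $\lambda$ decreases from $2\lambda_1$ to $\lambda_1$, then
$\norma{\Psi(\lambda_1)}\leq\exp(C\lambda_1^{-M})\norma{\Psi(2\lambda_1)}$.
\end{itemize}
\end{lemma}
\proof Let $f:=e^\varphi\Psi$, where $\varphi(\lambda,x)$ is real and
$e^\varphi$ is bounded and Lipschitz. Integrating by parts in \eqref{local} and
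using the Cauchy--Schwarz inequality, we get
\begin{align}
\label{en}
&\frac12\big(\norma f^2\big)^{\textstyle\cdot}+\frac c2\norma{\nabla f}^2\leq\int B|f|^2dx\ ,\\
\nonumber
&B:=\dot\varphi+C|\nabla\varphi|^2+C(1+\dot\theta^2)\langle x\rangle^2
+C\langle x\rangle^{\deg W}-c'\lambda^m|x|^{2l}\ ,
\end{align}
with $c'>0$. Put $\xi:=\lambda|x|^\nu$, so that
$\lambda^m|x|^{2l}=|x|^\beta\xi^m$. Take
$$
\varphi=\varepsilon|x|^\rho(1+\sqrt\xi)\ \hbox{ in case (a)}\ ,\qquad
\varphi=\varepsilon|x|^\rho(1-\sqrt\xi)\ \hbox{ in case (b)}\ .
$$
In both cases
$$
\dot\varphi=-\tfrac\varepsilon2|x|^\beta\xi^{-1/2}\ ,\qquad
|\nabla\varphi|^2\leq C\varepsilon^2|x|^\beta(1+\xi)\ .
$$
For small $\varepsilon$ one has
$\frac\varepsilon2\xi^{-1/2}+c'\xi^m\geq\frac\varepsilon4(1+\xi)$. Since $2<\beta$
and $\deg W<\beta$, it follows that
$$
B\leq-\tfrac\varepsilon8|x|^\beta+C\langle x\rangle^2+C\langle x\rangle^{\deg W}
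\leq C_\varepsilon\ .
$$
Gronwall's lemma now gives (b).

In case (a) two modifications are needed. First, we multiply $\varphi$ by a
smooth cutoff which is $0$ at $\lambda_0$ and $1$ for $\lambda\leq\lambda_0/2$.
Since $\rho+\nu/2\leq l+1$, for $\lambda\geq\lambda_0/2$ we have
$|\dot\varphi|\leq C\varepsilon\langle x\rangle^{l+1}$ and
$|\nabla\varphi|^2\leq C\varepsilon^2\langle x\rangle^{2l}$. So $B$ is still
bounded above. Second, we replace $\varphi$ by $\min(\varphi,N)$. For fixed
$\lambda_1$ and large $N$, the last term of $B$ makes $B$ negative on the set
where $\varphi>N$. Now apply Gronwall's lemma and let $N\to\infty$. The bound on
$\nabla\Psi$ follows because $e^{-\varphi}|\nabla\varphi|$ is bounded for
$\lambda\leq\lambda_0/2$.

For (c) take $\varphi=0$ and $|x|=\lambda^{-1/\nu}X$. Then
$$
B\leq\lambda^{-2-2/\nu}\left(C+CX^2+CX^\beta-c'X^{2l}\right)\leq C\lambda^{-M-1}\ ,
$$
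because $\beta<2l$.\qed

\subsection{The limit at the singular point}

\noindent{\it Step 1: incoming rays.}
Consider a ray $w=\lambda e^{\ir\vartheta}$, run towards the origin with constant
$\theta$. It fulfills \eqref{cadm} if $(\vartheta,\theta)$ belongs to the
parallelogram
$$
\cP_+:=\{|\alpha_1|<\pi/2\ ,\ |\alpha_2|<\pi/2\}\ ,\quad
\alpha_1:=\vartheta-2\theta-\pi\ ,\quad\alpha_2:=(m+1)\vartheta+2l\theta-\pi\ ,
$$
or to $\cP_-:=-\cP_+$. One has
$$
m\vartheta+(2l+2)\theta=\alpha_2-\alpha_1\ ,\quad
\vartheta=\frac{l\alpha_1+\alpha_2+(l+1)\pi}{l+m+1}\ ,\quad
\theta=\frac{\alpha_2-(m+1)\alpha_1-m\pi}{2(l+m+1)}\ .
$$
So these rays are contained in \eqref{domain}, and the projections of $\cP_+$ on
the two axes are
\begin{equation}
\label{proj}
(l+1)\alpha<\vartheta<3(l+1)\alpha\ ,\qquad|\theta+m\alpha|<\frac{m+2}2\alpha\ .
\end{equation}
By Lemma \ref{energy}(a), $\|e^{\varepsilon|x|^\rho}\Psi\|$ is bounded along
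these rays, uniformly on compact subsets of $\cP_\pm$. Furthermore
$\Psi\in L^2(d\lambda;H^1(\R^d))$ near $\lambda=0$, and by \eqref{local}
$\dot\Psi\in L^2(d\lambda;H^{-1}(\R^d))$. Hence $\Psi$ converges in $L^2$ as
$\lambda\to0$.

\vskip5pt\noindent{\it Step 2: turning around the origin.}
Fix $\theta=\theta_0:=-m\alpha/2$ and put $w':=we^{-\ir(l+1)\alpha}$. The sector
\begin{equation}
\label{sector}
|\arg w'|<\frac\pi{m+1}
\end{equation}
is contained in \eqref{domain}. One has $e^{-2\ir\theta_0}\dot w=\ir\dot w'$ and
$e^{2\ir l\theta_0}w^m\dot w=\ir w'^m\dot w'$. So a path is admissible when
$\dot w'$ and $w'^m\dot w'$ have negative imaginary part. The rays of
\eqref{sector} with $\arg w'>0$ are covered by Step 1. Those with $\arg w'<0$ are
admissible when they are run away from the origin.

Put $\mu:=\pi/(2m(m+1))$. A point with $-\pi/(m+1)<\arg w'\leq\mu/2$ is reached by
coming in along the ray $\arg w'=\mu$, and then following a segment with
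direction $e^{-\ir\pi/(m+1)}$. On the segment
$\arg(w'^m\dot w')=m\arg w'-\pi/(m+1)\in(-\pi,0)$. These paths are dilates of one
another near the origin, so they can be parametrized so as to be $c$-admissible,
with $c$ uniform on closed subsectors. By Lemma \ref{energy}(a),
$\|e^{\varepsilon|x|^\rho}\Psi(w,\ir\theta_0)\|$ is bounded near $0$ on every
closed subsector of \eqref{sector}.

Since $\pi/(m+1)=\big(2+\frac{2l}{m+1}\big)\alpha$, the sector \eqref{sector}
contains the ray $\vartheta=\vartheta_1$, where
$$
\vartheta_1:=\Big(l-1-\frac1{m+1}\Big)\alpha>0\ .
$$
The same argument applies to $\cP_-$. Together with Step 1 this shows that, for
every $R$, $\Pi_R\psi(w)$ is bounded near $0$ on
$\vartheta_1\leq|\vartheta|\leq\vartheta_2$, for any $\vartheta_2<3(l+1)\alpha$.

\vskip5pt\noindent{\it Step 3: the remaining sector.}
Let $0\leq\vartheta\leq\vartheta_1$, so that $0\leq\arg\varrho<\pi/2$. The point
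$\varrho$ is reached from the ray $\arg\varrho=3\pi/4$ by a segment with
direction $e^{-\ir\pi/8}$, on which the modulus stays comparable to $|\varrho|$.
Along this segment take $\theta=-m\vartheta/(2l+2)$. Then both
$e^{-2\ir\theta}\dot w$ and $e^{2\ir l\theta}w^m\dot w$ have the argument of
$\dot\varrho$. So the path can be parametrized as in Lemma \ref{energy}(c), with
$\lambda_1=|w|$ and uniform $c$. Its initial point is in $\cP_+$, with
$\alpha_1=\alpha_2=-\pi/4$. Arguing in the same way for $\vartheta\leq0$, we get
$$
\norma{\Pi_R\psi(w)}\leq C_R\exp(C|w|^{-M})\ ,\qquad|\vartheta|\leq\vartheta_1\ .
$$
Now $M\vartheta_1<M(l-1)\alpha=\pi/2$. By the Phragm\'en--Lindel\"of theorem,
$\Pi_R\psi$ is bounded near $0$ also on $|\vartheta|\leq\vartheta_1$.

\vskip5pt\noindent{\it Step 4: the limit vanishes.}
The function $\Pi_R\psi$ is bounded on closed subsectors of
$|\vartheta|<3(l+1)\alpha$, and by Step 1 it has a limit along some ray. By
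Lindel\"of's theorem it has the same limit along all the rays. So there is
$\chi\in\cX$ such that the limit found in Step 1 is $U(\ir\theta)\chi$, both for
$\cP_+$ \emph{and} for $\cP_-$.

Put $\theta_1:=(m+1)\alpha$. By \eqref{proj}, $\mp\theta_1$ belongs to the
projection of $\cP_\pm$. Hence
$e^{\varepsilon|x|^\rho}U(\pm\ir\theta_1)\chi\in L^2$. Let $g\in L^2$ be
supported in $|x|\geq r>0$. The function $F(z):=\langle U(z)\chi,g\rangle$ is
bounded and continuous on $|\Im z|\leq\theta_1$ and holomorphic in the interior.
For real $q$,
$$
|F(q+\ir\theta_1)|\leq\norma g\,\norma{U(\ir\theta_1)\chi}_{L^2(|x|\geq re^q)}
\leq C\exp\left(-\varepsilon r^\rho e^{\rho q}\right)\ .
$$
Since
$$
2\theta_1\rho=\frac{2(m+1)}{m+2}\,\pi>\pi\ ,
$$
Lemma \ref{carlson} gives $F=0$. As $g$ and $r$ are arbitrary, $\chi=0$.

\vskip5pt\noindent{\it Step 5: conclusion.}
The $L^2$ valued function $\Psi(w,\ir\theta_0)$ is bounded on closed subsectors
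of \eqref{sector}, and it tends to $0$ along the rays with $\arg w'>0$. By
Lindel\"of's theorem it tends to $0$ also along a ray with $\arg w'<0$. By the
weighted bound of Step 2 and H\"older's inequality,
$\|e^{\varepsilon|x|^\rho}\Psi\|\to0$ along that ray, for small $\varepsilon$.
Lemma \ref{energy}(b) shows that $\Psi$ vanishes on the ray. By analyticity
$v=0$, which contradicts Lemma \ref{cross}. Theorem \ref{nobranch} is
proved.\qed

\section{Proof of Theorems \ref{m.1} and \ref{m.2}}\label{end}

Let $P_N$ be the projector on the first $N$ eigenvectors of $H_0$.

\vskip5pt\noindent{\it Proof of Theorem \ref{m.1}.}
By Theorems \ref{alt} and \ref{nobranch}, the set of the frequencies for which
$\cF_\omega$ has an eigenvalue is meager. Let $\Omega_*$ be a dense $G_\delta$
set disjoint from it. This gives item 1.

Let $\omega\in\Omega_*$. By Wiener's theorem, the Ces\`aro means of
$\|P_N\cU_\omega(t)\cF_\omega^j\psi_0\|^2$ in $j$ tend to zero for each $t$.
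Integrating in $t$ over one period we get, as in \cite{EV83},
\begin{equation}
\label{rage}
\lim_{T\to\infty}\frac1T\int_0^T\norma{P_N\cU_\omega(t)\psi_0}^2dt=0\qquad
\forall N\ ,\quad\forall\psi_0\in L^2\ .
\end{equation}
Item 2 follows, since $\norma\psi_s\geq\Lambda_N^{s/2}(\norma\psi-\norma{P_N\psi})$,
where $\Lambda_N\to\infty$ is the $N$-th eigenvalue of $H_0$.

For item 3 we use the following result \cite[Sect.~2.3]{BGMR21}. Let $l\geq2$ and
$c>0$. Perturb $-\partial_{xx}+cx^{2l}$ by the Weyl quantization of a real
polynomial $\sum_{i+lj<2l}c_{ij}(t)x^i\xi^j$, whose coefficients are smooth and
bounded with all their derivatives. Then the propagator is bounded on $\cH^s$ by
$C_{s,\varepsilon}\langle t\rangle^\varepsilon$, for all $s,\varepsilon>0$. For
real $y$, equation \eqref{reduced} has this form after a rescaling of time,
because $l+1<2l$. So $\|\cF_\omega^j\psi_0\|_1\leq C\langle j\rangle^{1/8}$ for
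$\psi_0\in\cH^1$.

We conclude by an argument of Guarneri \cite{Gua89}. Suppose that $\cF_\omega$ has
some absolutely continuous spectrum. Then there is a unit vector $f$ whose
spectral measure has a bounded density. By Parseval's identity,
$\sum_j\|P_N\cF_\omega^jf\|^2\leq CN$. For $\psi_0\in\cH^1$,
$$
|\langle\psi_0,f\rangle|\leq\norma{\psi_0}\|P_N\cF_\omega^jf\|
+\Lambda_N^{-1/2}\|\cF_\omega^j\psi_0\|_1\ .
$$
Average over $1\leq j\leq N^2$ and let $N\to\infty$. Since $\Lambda_N\geq cN$ when
$d=1$, the right hand side tends to zero. Hence $f=0$, a contradiction.\qed

\vskip5pt\noindent{\it Proof of Theorem \ref{m.2}.}
The propagator is strongly continuous in $(\omega,t)$. So
$$
\Omega_{**}:=\bigcap_{N\geq1}\ \bigcup_{T\geq1}\Big\{\omega\in\R^n\ :\
\frac1T\int_0^T\norma{P_N\cU_\omega(t)P_N}^2dt<\frac1N\Big\}
$$
is a $G_\delta$ set. Let $p\in\Z^n$ be such that $k\mapsto k\cdot p$ is injective
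on the Fourier support of $a$. The rays spanned by such vectors are dense in
$\R^n$. The Hamiltonian $\phi\mapsto H(\phi p)$, $\phi\in\T$, fulfills
(A1)--(A3). By \eqref{rage}, $\Omega_{**}$ contains a dense subset of each of
these rays. Hence $\Omega_{**}$ is dense.

Let $\psi$ be a nonzero solution with $\limsup_{t\to\infty}\norma{\psi(t)}_s<\infty$
for some $s>0$. Then $\{\psi(t):t\geq0\}$ is precompact in $L^2$. So, for all
large $N$, one has $\norma{P_N\cU_\omega(t)P_N\psi(0)}\geq\norma{\psi(0)}/2$ for
all $t\geq0$. This is impossible if $\omega\in\Omega_{**}$.\qed

\appendix

\section{Three lemmas of function theory}

\begin{lemma}
\label{monotone}
Let $g_j$, $j\geq1$, be holomorphic in the upper half plane, continuous up to the
real axis and bounded by $1$. Let $\theta$ be a continuous real function on a
compact interval $I$, with $|g_j-e^{\ir j\theta}|\leq1/2$ on $I$ for all $j$.
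Then $\theta$ is nondecreasing.
\end{lemma}
\proof Write $g_j=O_jB_j$, where $O_j$ is the outer function with boundary
modulus $|g_j|$ on $I$ and $1$ elsewhere. Then $|B_j|\leq1$. Since $g_j$ is
continuous and does not vanish on $I$, the function $B_j$ is holomorphic across
the interior of $I$, where it has modulus $1$. By the Cauchy--Riemann equations
its argument is nondecreasing there. The argument of $O_j$ is, up to a constant,
the Hilbert transform of $\mathbf 1_I\log|g_j|$, which is bounded in $L^2$
uniformly in $j$. A continuous argument of $g_j$ on $I$ differs from $j\theta$ by
less than $\pi/2$, up to a constant. So $j\theta$ is within a bounded distance,
in $L^2(I)$, from a nondecreasing function. Divide by $j$ and let
$j\to\infty$.\qed

\begin{lemma}
\label{quantile}
Let $dP=d\xi/\pi(1+\xi^2)$. There exists $\delta_*>0$ with the following
property. If $Y:\R\to\R$ is nondecreasing and
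$$
\left|\int\frac{dP(\xi)}{Y(\xi)-\mu}-\frac1{\ir-\mu}\right|\leq
\frac{\delta_*}{|\Im\mu|}\qquad\forall\ \Im\mu<0\ ,
$$
then $|Y(\xi)-\xi|\leq1/10$ for $|\xi|\leq4$.
\end{lemma}
\proof Let $Y_j$ fulfill the assumption with constants tending to zero. The
function $(\ir-\mu)^{-1}$ is the Stieltjes transform of $P$. So the laws of $Y_j$
under $P$ converge weakly to $P$. Since $Y_j$ is nondecreasing, $Y_j(\xi)$ is a
quantile of level $P((-\infty,\xi])$ of its law. The distribution function of $P$
is continuous and strictly increasing, so $Y_j(\xi)\to\xi$ locally
uniformly.\qed

\begin{lemma}
\label{carlson}
Let $F$ be bounded and continuous on $|\Im z|\leq\theta_1$ and holomorphic in the
interior. Assume that $\log|F(q+\ir\theta_1)|\leq C-ce^{\rho q}$ for real $q$,
with $c>0$ and $2\theta_1\rho>\pi$. Then $F=0$.
\end{lemma}
\proof At an interior point, $\log|F|$ is at most the Poisson integral of its
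boundary values. The Poisson kernel of the strip is bounded below by a multiple
of $e^{-\pi|q|/(2\theta_1)}$. So this integral is $-\infty$.\qed

\end{document}
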